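\documentclass[12pt]{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Uniqueness and non-uniqueness for nonlinear Fokker--Planck equations with density-dependent diffusion matrices}
\author{Claude}
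\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributional solutions to
\[
u_t-\sum_{i,j=1}^dD^2_{ij}(a_{ij}(t,x,u)u)+\dv(b(t,x,u)u)=0 .
\]
Barbu, Li and R\"ockner recently proved uniqueness of bounded solutions when $a_{ij}u=a_{ij}(x)\beta(x,u)$. For nondegenerate equations we remove both the product structure and the upper bound on the solution: integrable solutions that are bounded from below are continuous and unique. In particular, the mild solution of Barbu and R\"ockner is the only probability solution, with no hypothesis beyond those of their existence theorem. For bounded solutions the equation may also degenerate at one value of $u$. These results are sharp. In every dimension $d\ge2$ there is an equation $u_t=\sum_iD^2_{ii}\beta_i(u)$, with smooth increasing $\beta_i$ degenerating at two values only, that has infinitely many bounded probability solutions with the same initial datum. Thus the Brezis--Crandall theorem fails for anisotropic diffusion. Uniqueness also fails for uniformly parabolic equations if the $\beta_i$ are merely Lipschitz, or if the one-sided bound is dropped. As an application we obtain weak uniqueness and the nonlinear Markov property for the associated McKean--Vlasov SDEs.
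\end{abstract}

\section{Introduction}
Let $T>0$ and $\Pi_T=(0,T)\times\R^d$. The subject of this paper is the nonlinear Fokker--Planck equation (NFPE)
\begin{equation}\label{eq}
u_t-\sum_{i,j=1}^dD^2_{ij}\big(a_{ij}(t,x,u)u\big)+\dv\big(b(t,x,u)u\big)=0\quad\text{in }\Pi_T,\qquad u(0)=u_0 .
\end{equation}
We put $A(t,x,r)=a(t,x,r)r$ and $b^*(t,x,r)=b(t,x,r)r$. The solutions will take values in a closed interval $J\ni0$ that is \emph{bounded from below}. The set $S\subset\R$ of singular levels in the following hypothesis has \emph{at most one element}.

\medskip\noindent\textbf{Hypothesis (I)}
\begin{itemize}
\item[(i)] $A$ is symmetric and nondecreasing in $r$. Both $A$ and $\nabla_xA$ are continuous on $[0,T]\times\R^d\times\R$. The map $b^*$ is Borel, locally bounded, and continuous in $r$.
\item[(ii)] On $[0,T]\times\R^d\times(\R\setminus S)$ the derivative $A_r$ exists and is continuous and positive definite, and $b^*$ is Lipschitz in $r$, uniformly on compact subsets.
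\item[(iii)] If $J$ is unbounded, then $S=\emptyset$, and for some $\gamma,C>0$ and all $r\in J$,
\[
A_r\ge\gamma I,\qquad |A|+|\nabla_xA|+|b^*|\le C(1+|r|).
\]
\item[(iv)] If $S\ne\emptyset$, then either $A$ and $b^*$ depend on $r$ only, or $S=\{0\}$, $J\subset[0,\infty)$ and, for all $t$ and all $0<k<1$,
\[
\sum_{i,j}D^2_{ij}A_{ij}(t,\cdot,k)-\dv b^*(t,\cdot,k)\ge-Ck\quad\text{in }\mathcal D'(\R^d).
\]
\end{itemize}

\begin{remark}\label{rem}
The existence theorem of Barbu and R\"ockner (\cite{BR20}, \cite[Thm.~2.1]{BRbook}) concerns time-independent coefficients such that
\begin{itemize}
\item[(H)] $a\in C^2\cap C_b$ is symmetric and even in $r$, $\nabla_xa\in C_b$, $a+ra_r\ge\gamma I$, and $b\in C^1\cap C_b$.
\end{itemize}
Condition (H) implies Hypothesis (I) with $J=[0,\infty)$ and $S=\emptyset$. A degenerate example, for bounded $J$, is the anisotropic porous medium equation $u_t=\sum_iD^2_{ii}(|u|^{m_i-1}u)$ with $m_i\ge1$.
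\end{remark}

Equation \eqref{eq} governs the time marginals of the McKean--Vlasov SDE
\begin{equation}\label{sde}
\begin{aligned}
dX(t)&=b\big(t,X(t),u(t,X(t))\big)dt+\sqrt{2a\big(t,X(t),u(t,X(t))\big)}\,dW(t),\\
\operatorname{Law}(X(t))&=u(t,x)dx\quad(t>0),\qquad \operatorname{Law}(X(0))=u_0 .
\end{aligned}
\end{equation}
It\^o's formula shows only that these marginals solve \eqref{eq} in the sense of distributions. This is why uniqueness is needed in so large a class.

For $u_t=\Delta\beta(u)$, uniqueness of bounded integrable distributional solutions is due to Brezis and Crandall \cite{BC}, and Pierre \cite{P} treated measure data. Barbu and R\"ockner \cite{BR21,BR23} added a drift. The closest work to ours is that of Barbu, Li and R\"ockner \cite[Thm.~3.3]{BLR}. They prove uniqueness in $L^1\cap L^\infty$ for $A=a(x)\beta(x,r)$, where $a(x)$ is smooth and uniformly elliptic, $\beta$ is scalar and nondecreasing, and the increments of $b^*$ are dominated by those of $\beta$. These proofs invert one fixed elliptic operator, which is not available when the shape of the matrix $A_r$ changes with $r$. For such equations uniqueness has been studied in smaller classes: regular solutions \cite{JM}, solutions of finite energy \cite{BJ}, and entropy solutions \cite{CP,BK}. In the opposite direction, L\"u \cite{Lu} obtains non-uniqueness for NFPEs by adding a rough, unbounded drift.

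Our first main result is that, under Hypothesis (I), distributional solutions with values in $J$ are continuous and unique (Theorems \ref{cont} and \ref{uniq}). Under (H), the mild solution is therefore the only nonnegative distributional solution (Corollary \ref{mild}). If $A$ and $b^*$ are uniformly Lipschitz in $r$, the initial datum can be a measure (Theorem \ref{meas}). Proposition \ref{prod} records that in the product case the method of \cite{BLR} allows arbitrary degeneracy under weaker regularity assumptions than those made there.

It is natural to expect that arbitrary degeneracy is also admissible for general $A$, at least when $b=0$. Our second main result, Theorem \ref{non}, disproves this for every $d\ge2$. Uniqueness can fail with two singular levels, with one singular level and no upper bound on $u$, and with no singular level and no bound on either side. The examples have neither drift nor $(t,x)$-dependence. For equations without $(t,x)$-dependence, the restrictions on $S$ and $J$ in Hypothesis (I) are thus optimal. We do not know whether (iv) can be omitted.

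The difference of two solutions solves a linear equation with measurable coefficients, and uniqueness can fail for such equations \cite{N}. So we first prove continuity. Near a point where $u$ has lower limit $m$, the function $u-m$ is essentially a nonnegative solution of a linear Fokker--Planck equation. Such solutions have reverse H\"older and doubling properties, an idea we take from \cite{FS,E}. These make large values of $u$ so rare that a perturbation argument, in the spirit of \cite{Sa}, applies at the level $m$. The counterexamples use convex integration as developed in \cite{MS,DS}. The new ingredient there is an infinite staircase in $\R^3$ that supports laminates in a stable way.

\medskip\noindent\textbf{Notation.} We write $D^2\!:\!M=\sum_{i,j}D^2_{ij}M_{ij}$, and $|\cdot|_p$ is the norm of $L^p=L^p(\R^d)$. The set of probability densities is $\mathcal P$. The mean of $f$ over $Q$ is $\av fQ$. For $y=(t,x)$,
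\[
Q_\rho(y)=(t-\rho^2,t+\rho^2)\times B_\rho(x),\qquad Q^-_\rho(y)=(t-\tfrac12\rho^2,t-\tfrac14\rho^2)\times B_{\rho/2}(x).
\]
We abbreviate $A(t,x,f(t,x))$ to $A(f)$, and set
\[
\mathcal N[f]=f_t-D^2\!:\!A(f)+\dv b^*(f),\qquad F=\dv_xA-b^*,\qquad q=\frac{d+1}d .
\]

Section 2 collects definitions and three linear lemmas, which are proved in the Appendix. Uniqueness is proved in Section 3 and non-uniqueness in Section 4. Section 5 deals with \eqref{sde}.

\section{Preliminaries}
\begin{definition}
Let $u_0$ be a finite measure. A function $u$ is a \emph{distributional solution} to \eqref{eq} if $u,A(u),b^*(u)\in L^1(\Pi_T)$ and, for all $\varphi\in C_0^\infty([0,T)\times\R^d)$,
\[
\int_{\Pi_T}\big(u\varphi_t+A(u)\!:\!D^2\varphi+b^*(u)\cdot\nabla\varphi\big)dx\,dt+\int\varphi(0,\cdot)\,du_0=0 .
\]
It is a \emph{probability solution} if $u(t)\in\mathcal P$ for a.e.\ $t$.
\end{definition}

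If $a$ and $b$ are bounded, the integrability conditions reduce to $u\in L^1(\Pi_T)$. For a.e.\ $t$ and all $\varphi\in C_b^2(\R^d)$ we have
\begin{equation}\label{slice}
\int u(t)\varphi\,dx=\int\varphi\,du_0+\int_0^t\!\!\int\big(A(u)\!:\!D^2\varphi+b^*(u)\cdot\nabla\varphi\big)dx\,ds .
\end{equation}
In particular, a solution that is bounded from below belongs to $L^\infty(0,T;L^1_{\rm loc})$.

For a symmetric matrix field $\alpha$ and a vector field $\kappa$ put
\[
\mathcal L\varphi=-\varphi_t-\alpha\!:\!D^2\varphi-\kappa\cdot\nabla\varphi,\qquad \mathcal L^*w=w_t-D^2\!:\!(\alpha w)+\dv(\kappa w).
\]
Given $\nu>0$, let $\mathcal C_\nu(Q_\rho)$ be the set of all $0\le w\in L^1(Q_\rho)$ that solve $\mathcal L^*w=0$ in $Q_\rho$ for some measurable coefficients with $\nu I\le\alpha\le\nu^{-1}I$ and $|\kappa|\le(\nu\rho)^{-1}$. The class is preserved by parabolic scaling and by restriction to smaller cylinders. The constants in the next two lemmas depend only on $d$ and $\nu$.

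\begin{lemma}\label{RH}
If $w\in\mathcal C_\nu(Q_{2\rho})$, then $\av{w^q}{Q_\rho}^{1/q}\le C\av w{Q_{2\rho}}$.
\end{lemma}

\begin{lemma}\label{doub}
There are $C_0,K>1$ and $\theta,\vartheta\in(0,1)$ such that every $w\in\mathcal C_\nu(Q_\rho)$ satisfies
\[
\av w{Q_\rho^-}\le C_0\av w{Q^-_{\rho/2}},\qquad
\av w{Q_{\theta\rho}}-K\av w{Q^-_{\theta\rho}}\le\vartheta\big(\av w{Q_\rho}-K\av w{Q^-_\rho}\big).
\]
\end{lemma}

\begin{lemma}[Kato's inequality]\label{kato}
On an open subset of $\R^{d+1}$, let $\alpha$ be continuous and positive definite, $\kappa\in L^\infty_{\rm loc}$, and $z\in L^p_{\rm loc}$ with $1<p<\infty$. If $\mathcal L^*z\le0$, then $\mathcal L^*z^+\le0$.
\end{lemma}

\section{Uniqueness of distributional solutions to NFPEs}
\subsection{Continuity of distributional solutions}
In this subsection (i)--(iii) hold, and $u$ is a distributional solution with values in $J$.

\begin{theorem}\label{cont}
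The solution $u$ has a continuous version on $\Pi_T$, and $\nabla u$ is locally square integrable on the open set $\{u\notin S\}$.
\end{theorem}

\begin{lemma}\label{H1}
If $u$ is continuous near $y$ and $u(y)\notin S$, then near $y$ we have $\nabla u\in L^2$ and
\begin{equation}\label{divform}
u_t=\dv\big(A_r(u)\nabla u+F(u)\big).
\end{equation}
\end{lemma}
\begin{proof}
Put $\alpha_0=A_r(y,u(y))$ and $G=A(u)-\alpha_0u$. Given $\eps>0$, in a small neighbourhood of $y$ we have
\[
|G(t,x)-G(t,x')|\le\eps|u(t,x)-u(t,x')|+C|x-x'| .
\]
Let $\chi$ be a cutoff function supported there. Then $f=\chi u$ solves
\[
f_t-\alpha_0\!:\!D^2f+f=D^2\!:\!(\chi G)+\dv H+g
\]
with $H$ and $g$ bounded and compactly supported. By Plancherel's theorem in $\R^{d+1}$, the spatial difference quotients satisfy
\[
\|\delta_hf\|_{L^2}\le C_1\|\delta_h(\chi G)\|_{L^2}+C\le C_1\eps\|\delta_hf\|_{L^2}+C',
\]
where $C_1$ depends only on $\alpha_0$. Take $\eps<1/C_1$. The chain rule then gives \eqref{divform}.
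\end{proof}

The main step is the following.

\begin{proposition}\label{key}
Let $y_0\in\Pi_T$ and $m=\lim_{\rho\to0}\essinf_{Q_\rho(y_0)}u$. If $m<\infty$ and $m\notin S$, then $u$ has a continuous version near $y_0$.
\end{proposition}
\begin{proof}
By (i)--(iii) there are $\sigma_0,\nu_0\in(0,1)$ and $L,C>0$ with the following property. On $Q_{\sigma_0}(y_0)$, for $|k-m|\le\sigma_0$ and $k\le r\in J$, the function $A(t,\cdot,k)$ is $L$-Lipschitz and
\[
\nu_0(r-k)I\le A(t,x,r)-A(t,x,k)\le\nu_0^{-1}(r-k)I,\qquad|b^*(t,x,r)|\le C(1+r-k).
\]
We also take $\sigma_0<\dist(m,S)$. Consequently there is $\nu>0$ such that, for $Q_\rho(y)\subset Q_{\sigma_0}(y_0)$, $|k-m|\le\sigma_0$ and $s\ge\rho$,
\begin{equation}\label{shift}
u\ge k\ \text{ on }Q_\rho(y)\quad\Longrightarrow\quad u-k+s\in\mathcal C_\nu(Q_\rho(y)).
\end{equation}
Indeed, let $\bar x$ be the spatial centre of the cylinder. The matrix $A(t,x,u)-A(t,\bar x,k)+(L+1)sI$ has the same double divergence as $A(u)$ and is comparable to $(u-k+s)I$. Moreover $\rho|b^*(u)|\le C(u-k+s)$.

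Fix $p\in(1,q)$. By \eqref{shift} and Lemma \ref{RH}, $u\in L^q$ near $y_0$, so we may define
\[
E(y,\rho)=\big\langle|u-\av u{Q_\rho(y)}|^p\big\rangle_{Q_\rho(y)}^{1/p}.
\]

\emph{Step 1. There are $\eps_0,\rho_0>0$ and $\theta_1\in(0,\frac14)$ such that}
\begin{equation}\label{decay}
E(y,\theta_1\rho)\le\tfrac12E(y,\rho)+C\rho\quad\text{\emph{if} }Q_\rho(y)\subset Q_{\rho_0}(y_0)\text{ \emph{and} }\av u{Q_\rho(y)}\le m+\eps_0 .
\end{equation}
Let $\eps_0$ and $\sigma$ be parameters with $\lambda:=4\cdot20^{d+2}\eps_0<\sigma\le\sigma_0$. Choose $\rho_0\le\eps_0$ so that $u\ge m-\eps_0$ on $Q_{\rho_0}(y_0)$. By \eqref{shift}, $w=u-m+2\eps_0$ belongs to $\mathcal C_\nu(Q_{\rho_0}(y_0))$. Take $Q_\rho=Q_\rho(y)$ as in \eqref{decay} and put $k=\av u{Q_\rho}$. Then $|k-m|\le\eps_0$ and $\av w{Q_\rho}\le3\eps_0$.

For $y'\in Q_{\rho/2}$ and $\rho/20\le s\le\rho/2$ we have $\av w{Q_s(y')}<\lambda$. So at each Lebesgue point $y'\in Q_{\rho/2}$ with $w(y')>\lambda$ there is $s<\rho/20$ such that $\av w{Q_s(y')}=\lambda$ and $\av w{Q_{10s}(y')}\le\lambda$. By Vitali's lemma we can select disjoint cylinders $Q^j$ among these whose fivefold dilates cover all such points. On each of them $\av{u-k}{Q^j}\ge\lambda-3\eps_0\ge\lambda/2$. Lemma \ref{RH} on the dilates and Jensen's inequality on the $Q^j$ give
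\begin{equation}\label{tail}
\int_{Q_{\rho/2}\cap\{w>\sigma\}}w^p\le C\sigma^{p-q}\lambda^q\sum_j|Q^j|\le C\Big(\frac\lambda\sigma\Big)^{q-p}\int_{Q_\rho}|u-k|^p .
\end{equation}

Put $\alpha_0=A_r(y_0,m)$ and $G=A(t,x,u)-A(t,\bar x,k)-\alpha_0(u-k)$. Then
\[
u_t-\alpha_0\!:\!D^2u=D^2\!:\!G-\dv b^*(u),\qquad|G|\le\omega(\sigma)|u-k|+Cw1_{\{w>\sigma\}}+C\rho,
\]
where $\omega(\sigma)$ is the oscillation of $A_r$ on $Q_\sigma(y_0)\times[m-\sigma,m+\sigma]$. On $Q_{\rho/2}$ write $u-k=f_1+f_2$. Here $f_1$ is the heat potential, for the matrix $\alpha_0$, of $D^2\!:\!(G1_{Q_{\rho/2}})-\dv(b^*(u)1_{Q_{\rho/2}})$, and $f_2$ solves the homogeneous equation. The Calder\'on--Zygmund estimate gives $\|f_1\|_{L^p}\le C(\|G\|_{L^p}+\rho\|b^*(u)\|_{L^p})$, with norms over $Q_{\rho/2}$. Together with interior derivative estimates for $f_2$ and with \eqref{tail}, this yields
\[
E(y,\theta_1\rho)\le C\theta_1E(y,\rho)+C\theta_1^{-\frac{d+2}p}\Big[\Big(\omega(\sigma)+(\lambda/\sigma)^{\frac{q-p}p}+\rho\Big)E(y,\rho)+\rho\Big].
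\]
The constant $C$ does not depend on $\theta_1,\sigma,\eps_0$. Choosing these three small, in this order, we get \eqref{decay}.

\emph{Step 2. There are $\delta,\rho_1>0$ such that, if $Q_\rho(y)\subset Q_{\rho_1}(y_0)$ and $\av u{Q_\rho(y)}\le m+\delta$, then $u$ is continuous and $|u-m|\le\eps_0$ on $Q_{\rho/4}(y)$.}

For $\delta\le\eps_0$ choose $\rho_1\le\min(\delta,\rho_0)$ with $u\ge m-\delta$ on $Q_{\rho_1}(y_0)$. Lemma \ref{RH}, applied to $u-m+2\delta$, gives $\av{|u-m|^p}{Q_{\rho/2}(y)}^{1/p}\le C\delta$. For $y'\in Q_{\rho/4}(y)$, let $k_j$ and $E_j$ be the mean of $u$ and the value of $E$ on $Q_{\theta_1^j\rho/4}(y')$. Then $E_0+|k_0-m|\le C\delta$ and $|k_{j+1}-k_j|\le\theta_1^{-d-2}E_j$. By induction, \eqref{decay} gives
\[
E_j\le C_1(3/4)^j\delta,\qquad|k_j-m|\le C_2\delta,
\]
with $C_1,C_2$ independent of $\delta$, provided that $C_2\delta\le\eps_0$. Fix such a $\delta$. The continuous functions $k_j$ of $y'$ then converge uniformly, and their limit is a version of $u$.

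\emph{Step 3.} It remains to find arbitrarily small $\rho$ with $\av u{Q_\rho(y_0)}\le m+\delta$. Suppose that there are none. Choose Lebesgue points $y_j\to y_0$ with $u(y_j)\to m$. Since means depend continuously on the centre and the radius, there are, for large $j$, radii $s_j\to0$ with
\[
\av u{Q_{s_j}(y_j)}=m+\delta .
\]
Fix a small $R>0$, and put $k_R=\essinf_{Q_{2R}(y_0)}u$ and $f=u-k_R\ge0$. By \eqref{shift}, $f+s\in\mathcal C_\nu(Q_s(y_j))$ for $s\le R$ and large $j$. By Lemma \ref{doub}, the quantity $\mathcal D_j(s)=\av f{Q_s(y_j)}-K\av f{Q_s^-(y_j)}$ satisfies
\[
\mathcal D_j(\theta s)\le\vartheta\mathcal D_j(s)+Ks .
\]
It is bounded for $s\in[\theta R,R]$, uniformly in $j$. Iterating, we find $\limsup_j\mathcal D_j(s_j)\le0$. The first inequality of Lemma \ref{doub} now gives
\[
\delta\le\av f{Q_{s_j}(y_j)}\le KC_0^2\av f{Q^-_{s_j/4}(y_j)}+o(1).
\]
By Step 2 and Lemma \ref{H1}, on $Q_{s_j/4}(y_j)$ the function $f$ is a continuous weak solution of $f_t=\dv(A_r(u)\nabla f+F(u))$. The ellipticity constants and the bound on $F(u)$ do not depend on $j$ or $R$. The parabolic Harnack inequality \cite{AS} gives
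\[
\sup_{Q^-_{s_j/4}(y_j)}f\le C\big(f(y_j)+s_j\big).
\]
Letting $j\to\infty$, we obtain $\delta\le C(m-k_R)$ with $C$ independent of $R$. This is false for small $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
If $J$ is bounded, Proposition \ref{key} applies also to $-u$. If the essential lower and upper limits of $u$ at a point were different, one of them would lie outside $S$, and the proposition would make them equal. So they agree everywhere, and $u$ has a continuous version. If $J$ is unbounded, the proposition gives a continuous version with values in $J\cup\{\infty\}$. In view of Lemma \ref{H1}, we only have to exclude the value $\infty$.

We first derive an identity valid in both cases. Let $\eta\in C^2(\R)$, with $\eta''$ compactly supported in $\R\setminus S$, and put
\[
A^\eta(r)=\eta'(r)A(r)-\int_0^r\eta''A\,ds,\qquad b^\eta(r)=\eta'(r)b^*(r)-\int_0^r\eta''\dv_xA\,ds .
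\]
Then, in $\mathcal D'(\Pi_T)$,
\begin{equation}\label{ren}
\eta(u)_t-D^2\!:\!A^\eta(u)+\dv b^\eta(u)=-\eta''(u)\big(A_r(u)\nabla u+F(u)\big)\cdot\nabla u .
\end{equation}
On the open set where $u$ is finite and not in $S$, this follows from \eqref{divform} by the chain rule. On the open set where $u\notin\supp\eta''$, we have locally $\eta(u)=cu+c'$, $A^\eta(u)=cA(u)-H$ and $b^\eta(u)=cb^*(u)-\dv H$ for a matrix field $H(t,x)$. Both sides of \eqref{ren} then vanish. These two sets cover $\Pi_T$.

Now let $J$ be unbounded. By (iii), for large $N$ and $N'$ the matrix $A(u)+N'I$ is comparable to $(u+N)I$. Hence
\begin{equation}\label{glob}
w=u+N\ge1\ \text{ solves }\ \mathcal L^*w=0\text{ in }\Pi_T,
\end{equation}
with $\alpha$ bounded and uniformly elliptic and $\kappa$ bounded. So $u\in L^q_{\rm loc}(\Pi_T)$ by Lemma \ref{RH}. For $p\ge q$ take $\eta=0$ on $(-\infty,1]$ and $\eta''(r)=r^{p-2}\zeta_n(r)$, where $\zeta_n$ is continuous and $1_{[2,n]}\le\zeta_n\le1_{[1,2n]}$. For $r\ge1$,
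\[
\eta+|A^\eta|+|b^\eta|+\eta''|F|^2\le Cr^p
\]
uniformly in $n$ and $p$. Also $\liminf_n\eta(r)\ge cp^{-2}r^p$ for $r\ge4$. Test \eqref{ren} with $\varphi^2$, where $\varphi\in C_0^\infty(\Pi_T)$, use Young's inequality, and let $n\to\infty$. With $\bar u=\max(u,4)$ we get
\[
\esssup_t\int\varphi^2\bar u^p\,dx+\iint\varphi^2|\nabla\bar u^{p/2}|^2\le Cp^2\|\varphi\|_{C^2}^2\iint_{\supp\varphi}\bar u^p .
\]
Moser's iteration, started at $p=q$, shows that $u$ is locally bounded.
\end{proof}

Next we show that the initial datum is attained strongly.

\begin{lemma}\label{trace}
If $u_0\in L^1$, then for every ball $B$,
\[
\lim_{\tau\to0}\ [u-u_0]_{\tau,B}=0,\qquad\text{where }\ [f]_{\tau,B}=\frac1\tau\int_{4\tau}^{6\tau}\!\!\int_B|f|\,dx\,dt .
\]
\end{lemma}
\begin{proof}
We claim that for every ball $B$,
\begin{equation}\label{ui}
\lim_{k\to\infty}\limsup_{\tau\to0}\ [(u-k)^+]_{\tau,B}=0 .
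\end{equation}
We may assume that $J$ is unbounded. Take $w$ from \eqref{glob}, and let $w_0=u_0+N$ and $\omega_\tau(x)=\tau^{-d/2}\exp(-\sqrt{1+|x|^2/\tau})$. For $\tau\le1$ we have $|D^2\omega_\tau|+|\nabla\omega_\tau|\le C\omega_\tau/\tau$. So \eqref{slice} and Gronwall's lemma give $\omega_\tau*w(t)\le C\omega_\tau*w_0$ for $t\le9\tau$. By Lemma \ref{RH},
\[
\av{(w-k)^+}{Q_{\sqrt\tau}(5\tau,x)}\le h_k\big(C\,\omega_\tau*w_0(x)\big),\qquad h_k(s)=\min(s,k^{1-q}s^q).
\]
Integrate over $x$ in a larger ball. The function $h_k$ is Lipschitz, and $\omega_\tau*w_0$ converges in $L^1_{\rm loc}$ to a multiple of $w_0$. Letting $\tau\to0$ and then $k\to\infty$ proves \eqref{ui}.

Let $I_k=\{s:|s|\le k,\ \dist(s,S)\ge1/k\}$ and $g_k(r)=\int_0^r1_{I_k}ds$. For large $k$ we have $|u-g_k(u)|\le2/k+(u-k)^+$. Use \eqref{ren} with a convex $\eta$ such that $\eta''\ge1_{I_k}$, and test with a cutoff function in $x$. Since $u\in L^\infty(0,T;L^1_{\rm loc})$, we get $\nabla g_k(u)\in L^2((0,T)\times B)$ for all balls $B$.

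Let $\phi_\eps$ be a standard mollifier in $x$, with $\eps=n\sqrt\tau$ and $n$ fixed. Let $B'$ be a larger concentric ball. By the Cauchy--Schwarz inequality,
\[
[g_k(u)-\phi_\eps*g_k(u)]_{\tau,B}\le Cn\|\nabla g_k(u)\|_{L^2((0,6\tau)\times B')}\to0\qquad(\tau\to0).
\]
With \eqref{ui} this gives $[u-\phi_\eps*u]_{\tau,B}\to0$. By \eqref{slice}, $[\phi_\eps*(u-u_0)]_{\tau,B}\le C\tau\eps^{-2}=Cn^{-2}$. Finally, $\phi_\eps*u_0\to u_0$ in $L^1$. Let $\tau\to0$ and then $n\to\infty$.
\end{proof}

\subsection{Uniqueness of distributional solutions}
\begin{theorem}\label{uniq}
Assume Hypothesis (I). Let $u$ and $v$ be distributional solutions to \eqref{eq} with values in $J$ and with initial data $u_0,v_0\in L^1$. Then
\[
|(u(t)-v(t))^+|_1\le|(u_0-v_0)^+|_1\quad\text{for a.e. }t\in(0,T).
\]
In particular, $u_0=v_0$ implies $u=v$.
\end{theorem}
\begin{proof}
By Theorem \ref{cont}, $u$ and $v$ are continuous. We claim that $\mathcal N[u\vee v]\le0$. Since $\mathcal N[v]=0$, this means that
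\begin{equation}\label{K}
\partial_t(u-v)^+-D^2\!:\!\big(1_{\{u>v\}}(A(u)-A(v))\big)+\dv\big(1_{\{u>v\}}(b^*(u)-b^*(v))\big)\le0 .
\end{equation}
Assume \eqref{K} for the moment, and test it with a standard spatial cutoff $\varphi_R$ at scale $R$. The fluxes are integrable, so for a.e.\ $s<t$,
\[
\int(u-v)^+(t)\varphi_R\,dx\le\int(u-v)^+(s)\varphi_R\,dx+C/R .
\]
Average over $s\in(4\tau,6\tau)$, let $\tau\to0$ using Lemma \ref{trace}, and let $R\to\infty$. This gives the theorem.

To prove \eqref{K}, consider continuous functions $f,g$ with $\mathcal N[f]\le0=\mathcal N[g]$ that never take a value in $S$ at the same point. Set
\begin{equation}\label{coef}
\alpha=\frac{A(f)-A(g)}{f-g},\qquad\kappa=\frac{b^*(f)-b^*(g)}{f-g},
\end{equation}
with $\alpha=A_r(f)$ and $\kappa=0$ where $f=g$. Then $\alpha$ is continuous and positive definite, $\kappa$ is locally bounded, and $\mathcal L^*(f-g)\le0$. Lemma \ref{kato} gives $\mathcal N[f\vee g]\le0$. This settles the case $S=\emptyset$.

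Under the second alternative in (iv), the positive function $f_k=ke^{-Ct}$ satisfies $\mathcal N[f_k]\le0$ for $0<k<1$. Applying the above twice, we get $\mathcal N[f_k\vee u\vee v]\le0$. Now let $k\to0$.

It remains to treat $S=\{r_*\}$ with $A$ and $b^*$ depending on $r$ only. We double the variables as in \cite{CP,BK}. Put $\Sigma=(A')^{1/2}\in L^2_{\rm loc}(\R)$ and $g_u=1_{\{u\ne r_*\}}\Sigma(u)\nabla u$. In \eqref{ren} the term containing $F=-b^*$ is now a divergence. Cutting off $\eta''$ near $r_*$ and using monotone convergence, we find that $g_u\in L^2_{\rm loc}$. We also find, for every convex $\eta\in C^2$, that
\[
\eta(u)_t-D^2\!:\!A^\eta(u)+\dv\Big(\eta'(u)b^*(u)-\int_0^u\eta''b^*ds\Big)=-\eta''(u)|g_u|^2 .
\]
Let $\phi_\delta$ be an even mollifier on $\R$ and $\eta_\delta=\phi_\delta*(\cdot)^+$. Regard $u$ as a function of $(t,x)$ and $v$ as a function of $(t',x')$. Apply the last identity to $u$ with $\eta_\delta(\cdot-v)$, and to $v$ with $\eta_\delta(u-\cdot)$. Normalize the fluxes to vanish when $u=v$. For $R>1+\max_J|r|$, define
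\[
M^\delta(r,s)=\int_{-R}^r\int_s^R\phi_\delta(\xi-\xi')\Sigma(\xi)\Sigma(\xi')\,d\xi'd\xi .
\]
Cutting off $\Sigma$ near $r_*$ and passing to the limit, we see that
\[
-2\sum_{i,j}D_{x_i}D_{x_j'}M^\delta_{ij}(u,v)=2\phi_\delta(u-v)\,g_u\cdot g_v .
\]
Add the three identities. The right-hand side is $-\phi_\delta(u-v)|g_u-g_v|^2\le0$. As $\delta\to0$, the three matrix fluxes converge boundedly to $1_{\{u>v\}}(A(u)-A(v))$, and the two vector fluxes to $1_{\{u>v\}}(b^*(u)-b^*(v))$. We obtain \eqref{K} in the doubled variables, with $\partial_t+\partial_{t'}$ and $D_x+D_{x'}$ in place of $\partial_t$ and $D_x$. Testing with $\varphi(t,x)$ times a mollifier in $(t-t',x-x')$ and passing to the limit gives \eqref{K}.
\end{proof}

Under (H), each $u_0\in L^1$ with $u_0\ge0$ has a mild solution in $C([0,\infty);L^1)$. It is a nonnegative distributional solution and conserves mass \cite[Thm.~2.1]{BRbook}. By Remark \ref{rem} we obtain the following.

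\begin{corollary}\label{mild}
Assume (H) and let $0\le u_0\in L^1$. The mild solution is the only nonnegative distributional solution to \eqref{eq}, and it is continuous on $\Pi_T$.
\end{corollary}

\begin{theorem}\label{meas}
Assume Hypothesis (I) with $J=[0,\infty)$, and let $A$ and $b^*$ be Lipschitz in $r\in J$, uniformly in $(t,x)$. Then for every finite measure $u_0\ge0$ there is at most one nonnegative distributional solution to \eqref{eq}.
\end{theorem}
\begin{proof}
Let $z=u-v$ be the difference of two solutions. It solves $\mathcal L^*z=0$ with the coefficients \eqref{coef}. These are now bounded, and $\alpha\ge\gamma I$ is continuous on $\Pi_T$. Fix $s>0$ for which \eqref{slice} holds. Let $\mathcal L_n$ have mollified coefficients, and let $z_n$ solve $\mathcal L_n^*z_n=0$ for $t>s$ with $z_n(s)=z(s)$. For $f\in C_0^\infty(\Pi_T)$,
\[
\int_s^T\!\!\int z_nf=\int z(s)\varphi_n(s),\qquad\text{where }\ \mathcal L_n\varphi_n=f,\quad\varphi_n(T)=0 .
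\]
Krylov's maximum principle gives $\sup|\varphi_n|\le C\|f\|_{L^{d+1}}$. The Krylov--Safonov theorem gives $\|\varphi_n(s)\|_{C^\mu(\R^d)}\le C_f$ for some $\mu>0$, uniformly in $n$ and $s$ (see \cite{Kr87} for both).

Thus $z_n$ is bounded in $L^q\cap L^1$ of $(s,T)\times\R^d$. Any weak limit $\tilde z$ solves $\mathcal L^*\tilde z=0$ with datum $z(s)$. The function $e=(z-\tilde z)1_{\{t>s\}}$ lies in $L^q_{\rm loc}(\Pi_T)\cap L^1(\Pi_T)$ and solves $\mathcal L^*e=0$ in $\Pi_T$. By Lemma \ref{kato}, $\mathcal L^*|e|\le0$, and integration in $x$ gives $e=0$. Therefore
\[
\Big|\int_s^T\!\!\int zf\Big|\le\sup\Big\{\int z(s)\varphi:\ \|\varphi\|_{C^\mu}\le C_f\Big\}.
\]
By \eqref{slice}, $|z(s)|_1\le2u_0(\R^d)$ and $z(s)\to0$ in the dual of $C_b^2$ as $s\to0$. Mollifying $\varphi$, we see that the supremum tends to zero. Hence $z=0$.
\end{proof}

In the product case no restriction on the degeneracy is needed. The next statement contains \cite[Thm.~3.3]{BLR}, and its proof is a shortened form of the argument in \cite{BC,BR23,BLR}. Hypothesis (I) is not assumed.

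\begin{proposition}\label{prod}
Let $A=a^0(x)\beta(t,x,r)$, where $a^0$ is symmetric, bounded, Lipschitz and uniformly elliptic. Let $\beta$ and $b^*$ be Borel, and suppose that for all $(t,x)$ and $r,s\in J$,
\[
|\beta(r)-\beta(s)|^2+|b^*(r)-b^*(s)|^2\le C(r-s)(\beta(r)-\beta(s)).
\]
If $u,v$ are distributional solutions with values in $J$ and the same datum, and $u-v\in L^2(\Pi_T)$, then $u=v$.
\end{proposition}
\begin{proof}
The operator $L=\dv(a^0\nabla\,\cdot)$ is self-adjoint on $L^2$, with domain $H^2$ and trivial kernel. Put $z=u-v$ and $w=\beta(u)-\beta(v)$. Then $z_t=Lw+\dv G$ with $w^2+|G|^2\le Czw$. The function $f=(\eps-L)^{-1}z$ lies in $L^2(0,T;H^2)\cap H^1(0,T;L^2)$, and $f(0)=0$. So $h=(f,z)=\eps|f|_2^2+(a^0\nabla f,\nabla f)$ is absolutely continuous, $h(0)=0$, and
\[
\tfrac12h'=(w,\eps f)-(w,z)-(G,\nabla f)\le(w,\eps f)+Ch .
\]
By the spectral theorem, $\eps f\to0$ in $L^2(\Pi_T)$ as $\eps\to0$. Gronwall's lemma gives $h\to0$. Since $h$ increases as $\eps$ decreases, $h=0$, and so $z=0$.
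\end{proof}

\section{Non-uniqueness of distributional solutions to NFPEs}
Let $d\ge2$. We consider
\begin{equation}\label{aniso}
u_t=D^2_{11}\beta_1(u)+\sum_{i=2}^dD^2_{ii}\beta_2(u),\qquad\beta_1(0)=\beta_2(0)=0 .
\end{equation}

\begin{theorem}\label{non}
\begin{itemize}
\item[\rm(a)] There are $\beta_1,\beta_2\in C^\infty(\R)$, with $\beta_i'$ bounded and positive on $\R\setminus\{0,1\}$, such that for every $u_0\in\mathcal P$ with $|u_0|_\infty<1$ equation \eqref{aniso} has infinitely many probability solutions with $0\le u\le1$.
\item[\rm(b)] There are Lipschitz functions $\beta_1,\beta_2$, smooth on $\R\setminus\{1,2\}$ and with $0<c\le\beta_i'\le C$, such that for every $u_0\in\mathcal P$ with $1<|u_0|_\infty<\infty$ there are infinitely many bounded probability solutions. If the solutions are not required to be bounded, the $\beta_i$ can be taken smooth on $\R\setminus\{1\}$.
\item[\rm(c)] There are $\beta_1,\beta_2\in C^\infty(\R)$ with $0<c\le\beta_i'\le C$ such that, for $u_0=0$, there are infinitely many distributional solutions in $\bigcap_{1\le p<\infty}L^p(\Pi_T)$.
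\end{itemize}
\end{theorem}

For $d=1$, Proposition \ref{prod} gives uniqueness in $L^1\cap L^2$ for every nondecreasing Lipschitz $\beta_1$. So the range of dimensions is optimal.

Put $L_0=-\partial_t$, $L_1=D^2_{11}$ and $L_2=\sum_{i\ge2}D^2_{ii}$. To solve \eqref{aniso} is to find a map $w=(w_0,w_1,w_2)$ with values in the graph $\{(r,\beta_1(r),\beta_2(r))\}$ such that
\begin{equation}\label{lin}
L_0w_0+L_1w_1+L_2w_2=0 .
\end{equation}
We denote the coordinates of $\R^3$ by $\xi_0,\xi_1,\xi_2$ and the unit vectors by $e_0,e_1,e_2$, with indices modulo $3$. Let $\Lambda=\{\xi_0\xi_1\xi_2=0\}$. A \emph{laminate} is a probability measure obtained from a Dirac mass by finitely many \emph{splittings}. A splitting replaces an atom at $(1-\theta)P+\theta P'$, where $0\neq P-P'\in\Lambda$ and $0<\theta<1$, by atoms at $P$ and $P'$ with relative weights $1-\theta$ and $\theta$. Every finitely supported probability measure on a plane $\{\xi_i=c\}$ is a laminate.

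\subsection{A stable staircase}
Define $V_n$, $n\in\mathbb Z$, by $V_0=(-1,0,1)$ and $V_{n+1}=V_n+3e_n$. Thus
\[
V_1=(2,0,1),\qquad V_2=(2,3,1),\qquad V_3=(2,3,4).
\]
We call the broken line through these points the staircase. The isometry $\mathsf S(\xi)=(\xi_2+1,\xi_0+1,\xi_1+1)$ maps $V_n$ to $V_{n+1}$ and preserves laminates. The triangle $T_n=V_{n-1}V_nV_{n+1}$ lies in the plane $\{\xi_{n+1}=n\}$ and has centroid $c_n=(n,n,n)$. For $0<h<1$ set
\[
\Delta_n=c_n+\tfrac34(T_n-c_n),\qquad K_n=\Delta_n+[-h,h]e_{n+1},\qquad E_n=K_n\cup\{(s,s,s):|s-n|\le\tfrac12\}.
\]
The compact sets $E_n$ do not meet the staircase.

\begin{lemma}\label{stair}
There are $h,\delta,\mu_0>0$ with the following property. Let $|V_j'-V_j|<\delta$ for $|j-n|\le2$. Then each point within distance $\delta$ of $E_n$ is the barycentre of a laminate that is carried by $\{V_j'\}\cup K_{n-1}\cup K_n\cup K_{n+1}$ and gives $\{V'_j\}$ a mass in $[\mu_0,1)$.
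\end{lemma}
\begin{proof}
By symmetry we take $n=1$. Call a point $P$ \emph{stable} if the conclusion holds for all points within distance $\delta$ of $P$, for some $\delta,\mu_0>0$ depending on $P$. If $P$ and $P'$ are stable and $P-P'\in\Lambda$, then every point between them is stable. By compactness, it suffices to show that all points of $E_1$ are stable.

Let $W_l$ be the set of points $(1-\theta)Z+\theta V$, where $0<\theta<1$, $Z$ is in the relative interior of $\Delta_l$, and $V$ is a vertex of $T_l$. This set is open in the plane of $T_l$. It contains the segments $[c_l,V)$. It also contains $\Delta_l$: a point of $\Delta_l$ enters the relative interior when it is moved away from the vertex with the largest barycentric coordinate.

Let $\mathcal G$ be the set of points $P$ that are interior, relative to the plane $\{\xi_1=P_1\}$, to the convex hull of $(W_1\cup W_2)\cap\{\xi_1=P_1\}$. We claim that such a point is stable. It is interior to the convex hull of finitely many points $Y=(1-\theta)Z+\theta V_j$ of that plane, where $Z\in\Delta_l$ is as above and $l\in\{1,2\}$. Given $P'$ near $P$ and $V'_j$ near $V_j$, move $Z$ to a point $Z'$ as follows. Adjust the coordinate $\xi_{l+1}$ to equal that of $V_j'$. Adjust the coordinate $\xi_1$ so that $Y'=(1-\theta)Z'+\theta V_j'$ lies in $\{\xi_1=P_1'\}$. These are two different coordinates, and $Z'\in K_l$ if the perturbation is small. Now split $P'$ into the points $Y'$, and split each $Y'$ into $Z'$ and $V_j'$. The mass on $\{V_j'\}$ lies between the smallest and the largest $\theta$. This proves the claim. In the same way, using $K_0$ and $K_1$, all points of $\mathsf S^{-1}\mathcal G$ are stable.

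Explicitly,
\begin{align*}
\Delta_1&=\{\xi_2=1,\ \xi_0\le\tfrac74,\ \tfrac14\le\xi_1\le\xi_0+\tfrac34\},\\
\Delta_2&=\{\xi_0=2,\ \xi_1\le\tfrac{11}4,\ \tfrac54\le\xi_2\le\xi_1+\tfrac34\}.
\end{align*}
By compactness there is $\rho>0$ such that $P\pm\rho e_0\in W_1$ for all $P\in\Delta_1$. For such $P$ we have $\frac14\le P_1\le\frac52$. So the plane $\{\xi_1=P_1\}$ meets the broken line $V_1c_2V_3$ at a point of $W_2$ with $\xi_2\ge\frac98$. If $h$ is small, $P+he_2$ is interior to the triangle formed by this point and $P\pm\rho e_0$. Hence $\Delta_1+he_2\subset\mathcal G$.

Similarly, for $P\in\Delta_2$ we have $\frac12\le P_1\le\frac{11}4$. The plane $\{\xi_1=P_1\}$ then meets the broken line $V_0c_1V_2$ at a point of $W_1$ with $\xi_0\le\frac{15}8$. Using $P\pm\rho e_2\in W_2$, we get $\Delta_2-he_0\subset\mathcal G$ for small $h$, that is, $\Delta_1-he_2\subset\mathsf S^{-1}\mathcal G$. So both triangular faces of $K_1$ are stable, and therefore all of $K_1$ is.

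Finally, let $1<s<2$. In the plane $\{\xi_1=s\}$, with coordinates $(\xi_0,\xi_2)$, the set $\Delta_1\cup\Delta_2$ contains the points
\[
(s-\tfrac34,1),\qquad(\tfrac74,1),\qquad(2,\tfrac54),\qquad(2,s+\tfrac34).
\]
The point $(s,s)$ is interior to this quadrilateral because $(s-1)(2-s)<\frac9{16}$. So $(s,s,s)\in\mathcal G$. For $0<s<1$ it follows that $(s,s,s)\in\mathsf S^{-1}\mathcal G$, and $c_1\in K_1$.
\end{proof}

For small $\eps_1>0$ put $X_n=(1-\eps_1)V_n+\eps_1c_n$. All coordinates of $X_{n+1}-X_n$ are positive. Hence there is a smooth curve
\[
\Gamma^0=\{(r,g_1(r),g_2(r)):r\in\R\},\qquad g_i'>0,\quad g_i(r+3)=g_i(r)+3,
\]
that passes through every $X_n$ and is parallel to $\mathbf 1=(1,1,1)$ near these points. Let $\mathcal O^0$ be the open $\delta/2$-neighbourhood of $\bigcup_nE_n$. It contains the diagonal $\R\mathbf 1$. Since $\Gamma^0$ is within $O(\eps_1)$ of the staircase, we may choose $\delta$ and $\eps_1$ so that $\Gamma^0\cap\mathcal O^0=\emptyset$ and $|X_n-V_n|<\delta/2$.

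Let $\gamma_0,\gamma_1\in C^\infty(\R)$ have bounded positive derivatives with $|\gamma_i''|\le\gamma_i'$. Put
\[
\Theta(\xi)=\big(\gamma_0(\eps\xi_0),\gamma_1(\eps\xi_1),\gamma_1(\eps\xi_2)\big),\qquad\Gamma=\Theta(\Gamma^0),\qquad\mathcal O=\Theta(\mathcal O^0).
\]
If $\eps>0$ is small, there is $R>0$ such that:
\begin{itemize}
\item[$(*)$] every $P\in\mathcal O$ is the barycentre of a laminate $\mu$ that is carried by $(\Gamma\cup\mathcal O)\cap B_R(P)$ and satisfies $\mu_0\le\mu(\Gamma)<1$.
\end{itemize}
To see this, let $\ell_n$ be the affine approximation of $\Theta$ at $c_n$. Its linear part is diagonal and bounded, so it preserves laminates. As $\eps\to0$, the map $\Theta_n=\ell_n^{-1}\circ\Theta$ tends to the identity in $C^1(B_{20}(c_n))$, uniformly in $n$, because $|\gamma_i''|\le\gamma_i'$. So for small $\eps$ we have $K_j\subset\Theta_n(\mathcal O^0)$ for $|j-n|\le1$, and $\Theta_n$ maps the $\delta/2$-neighbourhood of $E_n$ into its $\delta$-neighbourhood. Apply Lemma \ref{stair} with $V_j'=\Theta_n(X_j)$ and map back by $\ell_n$.

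\subsection{Convex integration}
Call a laminate $\mu$ \emph{admissible} if it is carried by $\Gamma\cup\mathcal O$ and $\mu(\mathcal O)>0$. Let $U\supset\mathcal O$ be the set of barycentres of admissible laminates. Distinct points of $\Gamma$ never differ by an element of $\Lambda$, so a laminate carried by $\Gamma$ is a Dirac mass. Hence, in each splitting of an admissible laminate, one endpoint lies in $U$ and the other in $U\cup\Gamma$. Moreover, the segment $[P,P')$ lies in $U$ whenever $P\in U$, $P'\in U\cup\Gamma$ and $P-P'\in\Lambda$.

The set $U$ is open. This follows by induction on the number of splittings. To move $(1-\theta)P+\theta P'$ by a small vector, translate both endpoints if both are in $U$. If $P'\in\Gamma$ and $P_j=P_j'$, slide $P'$ along $\Gamma$ until its $j$th coordinate has the new value, and then adjust $P$.

Choose $\varkappa>0$ with $\varrho:=(1-\mu_0)e^{\varkappa R}<1$. Put $\Phi(P)=e^{\varkappa|P|}$ and $K=e^{\varkappa R}/(1-\varrho)$. For $P\in U$ define
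\[
\Psi(P)=\inf\Big\{\int_\Gamma\Phi\,d\mu+K\int_{\mathcal O}\Phi\,d\mu:\ \mu\text{ admissible with barycentre }P\Big\}.
\]
Then $\Phi\le\Psi<\infty$ by Jensen's inequality, and $\Psi\le K\Phi$ on $\mathcal O$. By concatenating laminates we see that $\Psi$ is convex along segments in $U$ with direction in $\Lambda$. It is thus separately convex, and hence continuous. Likewise,
\begin{equation}\label{cvx}
\Psi((1-\theta)P+\theta P')\le(1-\theta)\Psi(P)+\theta\Phi(P')
\end{equation}
for $P\in U$, $P'\in\Gamma$, $P-P'\in\Lambda$ and $0\le\theta<1$.

\begin{proposition}\label{ci}
Let $\Omega\subset\R^{d+1}$ be bounded and open, and let $w:\Omega\to U$ be continuous with $\int_\Omega\Psi(w)<\infty$. Then every weak $L^2(\Omega)$-neighbourhood of $w$ contains a map $\tilde w$ such that $\tilde w\in\overline\Gamma$ a.e., $\int_\Omega\Phi(\tilde w)<\infty$, $\int_\Omega(\tilde w-w)=0$, and $(\tilde w-w)1_\Omega$ solves \eqref{lin} in $\mathcal D'(\R^{d+1})$.
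\end{proposition}
\begin{proof}
\emph{Step 1. For $P\in U$ and $\epsilon>0$ there is a laminate $\mu$ with barycentre $P$, all of whose splitting segments lie in $U$, such that}
\[
\int\Psi\,d\mu<\Psi(P)+\epsilon,\qquad\int\dist(\cdot,\Gamma)\,d\mu<\epsilon .
\]
Start from an almost minimizing admissible laminate, and split all its atoms in $\mathcal O$ according to $(*)$. By the choice of $K$, this does not increase the functional defining $\Psi$. It multiplies $\int_{\mathcal O}\Phi\,d\mu$ by at most $\varrho$. After enough repetitions this integral is as small as we wish, and so is $\int\dist(\cdot,\Gamma)\,d\mu$. Finally, move each atom on $\Gamma$ slightly along the segment of its last splitting, adjusting the weights of that splitting, and use \eqref{cvx}.

\emph{Step 2. There is a solution $\phi\in C_0^\infty(Q_1;\R^3)$ of \eqref{lin}, with mean zero, such that $P+\phi$ takes values in $U$ and}
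\[
\av{\Psi(P+\phi)}{Q_1}<\Psi(P)+\epsilon,\qquad\av{\dist(P+\phi,\Gamma)}{Q_1}<\epsilon .
\]
Consider first one splitting, with direction $v$ satisfying $v_j=0$, and weights $1-\theta$ and $\theta$. Let $H$ be a smooth $1$-periodic function with mean zero and values in $[-\theta,1-\theta]$. We take it equal to the two extreme values on intervals of length close to $1-\theta$ and $\theta$, respectively. Let $\zeta$ denote the variable $t$, $x_1$ or $x_2$ according as $j=0$, $1$ or $2$. Let $\psi_k(\zeta)$ be the periodic solution of $L_j\psi_k=H(k\zeta)$ with mean zero. For a cutoff function $0\le\chi\le1$ set
\[
\phi_i=v_iL_j(\chi\psi_k)\quad(i\ne j),\qquad\phi_j=-\sum_{i\ne j}v_iL_i(\chi\psi_k).
\]
Then $\phi$ solves \eqref{lin} and has mean zero. Moreover $\phi=\chi H(k\zeta)v+O(1/k)$, with no error in the interior of $\{\chi=1\}$. So the perturbed map stays close to the segment, and it equals the two endpoints on open sets of almost the right measure. Repeat the construction on these open sets for the later splittings of $\mu$. All values remain in a fixed compact subset of $U$, and the exceptional set is as small as we wish. This proves Step 2.

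\emph{Step 3.} Equation \eqref{lin} is invariant under parabolic scaling. For $y\in\Omega$, take $\phi$ from Step 2 with $P=w(y)$, and rescale it to $Q_\rho(y)$. By continuity, for all small $\rho$ the map $w+\phi$ takes values in $U$ there. It satisfies the two inequalities of Step 2, with means over $Q_\rho(y)$ and with the mean of $\Psi(w)$ in place of $\Psi(P)$. By Vitali's theorem, finitely many disjoint cylinders of this kind cover $\Omega$ up to an arbitrarily small measure. Since $\dist(w,\Gamma)$ is integrable, we obtain a solution $\phi\in C_0^\infty(\Omega;\R^3)$ of \eqref{lin}, with mean zero, such that $w+\phi\in U$ and
\[
\int_\Omega\Psi(w+\phi)\le\int_\Omega\Psi(w)+\epsilon|\Omega|,\qquad\int_\Omega\dist(w+\phi,\Gamma)\le2\epsilon|\Omega| .
\]
These maps $\phi$ are bounded in $L^2$ and have mean zero on each cylinder. So they tend weakly to zero as the size of the cylinders does.

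Iterating, we get maps $w^0=w,w^1,w^2,\dots$ such that $\int\Psi(w^n)$ is bounded, $\int\dist(w^n,\Gamma)\to0$, and
\[
|(w^{n+1}-w^n,w^j)_{L^2}|\le2^{-n}\quad\text{for }j\le n .
\]
We can also keep them in a given closed weak neighbourhood of $w$. For $l>n$,
\[
\|w^l-w^n\|_{L^2}^2\le\|w^l\|_{L^2}^2-\|w^n\|_{L^2}^2+2^{2-n}.
\]
The norms $\|w^n\|_{L^2}$ are bounded, and by this inequality they converge. Hence $w^n$ converges strongly in $L^2$. Its limit has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
The curve $\Gamma$ is the graph of the functions
\[
\beta_i(r)=\gamma_1\big(\eps g_i(\tau/\eps)\big),\qquad\tau=\gamma_0^{-1}(r),\qquad r\in\gamma_0(\R).
\]
Note that $\eps g_i(\tau/\eps)-\tau$ is smooth and periodic.

(a) Take $\gamma_0(\tau)=\frac12+\frac1\pi\arctan\tau$ and $\gamma_1(\tau)=(1+e^{-\tau})^{-1}$. Then $\beta_1$, $\beta_2$ and $\beta:=\gamma_1\circ\gamma_0^{-1}$ are smooth increasing bijections of $(0,1)$. As $r\to0$ or $1$, their derivatives of all orders are $O(|\tau|^Ne^{-|\tau|})$ for some $N$, and so tend to zero. Extend them smoothly to $\R$, with bounded positive derivatives outside $[0,1]$.

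Let $\bar u$ be the usual semigroup solution of $\bar u_t=\Delta\beta(\bar u)$ with datum $u_0$ (see \cite{V}). It is a probability solution with $0\le\bar u\le|u_0|_\infty<1$. It is continuous on $\Pi_T$ by Theorem \ref{cont}, applied after changing $\beta$ above $|u_0|_\infty$. The map $w=(\bar u,\beta(\bar u),\beta(\bar u))$ solves \eqref{lin}. On the open set $\{\bar u>0\}$ it takes values in $\Theta(\R\mathbf 1)\subset\mathcal O$, and elsewhere it equals $0\in\overline\Gamma$.

Apply Proposition \ref{ci} on the intersection of $\{\bar u>0\}$ with each open unit cube of a grid. We obtain $\tilde w$ with values in $\overline\Gamma\subset[0,1]^3$. It has the same integral as $w$ over each cube, so it is integrable. Since the perturbation solves \eqref{lin} in all of $\R^{d+1}$, the function $u=\tilde w_0$ is a distributional solution to \eqref{aniso} with datum $u_0$. It is a probability solution by \eqref{slice}. The maps $\tilde w$ accumulate weakly at $w$, and $w$ is not one of them. Each $\tilde w$ is determined by $u$. So there are infinitely many solutions.

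(b) Take $\gamma_0=\gamma_1=1+(1+e^{-\tau})^{-1}$, and put $\beta_i(r)=r$ outside $\gamma_0(\R)=(1,2)$. Then $\beta_i$ is continuous, and $c\le\beta_i'\le C$ because $|\gamma_0''|\le\gamma_0'$. Let $\bar u$ solve the heat equation with datum $u_0$. The map $w=\bar u\mathbf 1$ lies in $\mathcal O$ on the nonempty open set $\{1<\bar u<2\}$, and on the graph of $(\beta_1,\beta_2)$ elsewhere. Conclude as in (a). For the last assertion use $\gamma_0=\gamma_1=1+\log(1+e^\tau)$ and the set $\{\bar u>1\}$.

(c) Take $\Theta$ to be the identity, for which $(*)$ holds by Lemma \ref{stair}. Let $\Gamma^0-X_2$ be the graph of $(\beta_1,\beta_2)$. The vector $v=c_2-X_2$ has $v_0=0$. Let $0\le\chi\in C_0^\infty(\Pi_T)$ be nonzero and small in $C^2$, and solve
\[
\bar u_t-\Delta\bar u=v_1L_1\chi+v_2L_2\chi,\qquad\bar u(0)=0 .
\]
Then $\bar u$ is integrable and uniformly small, so $X_2+\bar u\mathbf 1\in\Gamma$. The map
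\[
w=X_2+\bar u\mathbf 1+\chi v=(1-\chi)(X_2+\bar u\mathbf 1)+\chi(c_2+\bar u\mathbf 1)
\]
solves \eqref{lin} and lies on $\Gamma$ where $\chi=0$. On $\Omega=\{\chi>0\}$ it lies in $U\setminus\Gamma$, and $\Psi(w)$ is bounded by \eqref{cvx}. Proposition \ref{ci} gives infinitely many solutions $u=\tilde w_0-2$. They equal $\bar u$ outside $\Omega$ and are exponentially integrable on $\Omega$.
\end{proof}

\section{McKean--Vlasov SDEs and nonlinear Markov processes}
A weak solution to \eqref{sde} is required to have absolutely continuous marginals for a.e.\ $t$. We impose no bound on their densities, in contrast to \cite[Thm.~4.2]{BLR}.

\begin{theorem}\label{weak}
Assume Hypothesis (I) with $J=[0,\infty)$, and let $a$ and $b$ be bounded. Then any two weak solutions to \eqref{sde} with the same initial density have the same law. Under the assumptions of Theorem \ref{meas}, this holds for every initial law.
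\end{theorem}
\begin{proof}
By It\^o's formula and Theorem \ref{uniq} or \ref{meas}, the two solutions have the same marginal density $u$. By continuity of paths, their marginals agree at all times. By Theorem \ref{cont} we may take $u$ continuous on $\Pi_T$. The matrix $a(t,x,u)=\int_0^1A_r(t,x,\theta u)\,d\theta$ is then bounded, continuous and uniformly positive definite on $\Pi_T$, and the drift is bounded. For such coefficients the martingale problem is well posed from every positive starting time \cite[Thm.~7.2.1]{SV}. So the two laws agree on $[s,T']$ for all $0<s<T'<T$. Continuity of paths completes the proof.
\end{proof}

\begin{corollary}
Assume (H). For every $s\ge0$ and $\zeta\in\mathcal P$, equation \eqref{sde} has a weak solution starting from $\zeta$ at time $s$, and its law $\mathbb P_{s,\zeta}$ is unique. The family $(\mathbb P_{s,\zeta})$ is a nonlinear Markov process, in the sense of \cite{RR}, on the whole of $\mathcal P$.
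\end{corollary}
\begin{proof}
Existence follows from the mild solution and the superposition principle \cite{Tr,BR20}, and uniqueness from Theorem \ref{weak}. Let $r>s$, and let $\zeta_r\in\mathcal P$ be the marginal of $\mathbb P_{s,\zeta}$ at time $r$. By Corollary \ref{mild}, $\mathbb P_{s,\zeta}$ and $\mathbb P_{r,\zeta_r}$ solve the same well-posed linear martingale problem on $[r,\infty)$. Let $P_{r,x}$ be its solution started at $x$. Then $P_{r,X(r)}$ is the conditional law of the future under $\mathbb P_{s,\zeta}$ given the past up to time $r$. It is also the conditional law under $\mathbb P_{r,\zeta_r}$ given $X(r)$ (see \cite[Ch.~6]{SV}). This is the nonlinear Markov property; the case $r=s$ is trivial.
\end{proof}

\begin{remark}
The probability solutions in Theorem \ref{non}(a) and (b) have weakly continuous versions, and the superposition principle applies to them. So weak uniqueness fails for the corresponding SDEs \eqref{sde}, even among solutions with bounded densities.
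\end{remark}

\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{RH}]
Take $\rho=1$. Bogachev, Krylov and R\"ockner \cite[Sect.~2]{BKR} proved that a nonnegative solution of $\mathcal L^*w=0$ with bounded measurable coefficients satisfies $(\det\alpha)^{1/(d+1)}w\in L^q_{\rm loc}$. So every element of $\mathcal C_\nu(Q_2)$ is in $L^q(Q_1)$. If the estimate failed, there would be $w_n\in\mathcal C_\nu(Q_2)$ with integral $1$ and $\|w_n\|_{L^q(Q_1)}\ge4^n$. The sum $\sum2^{-n}w_n$ belongs to $\mathcal C_\nu(Q_2)$, its coefficients being pointwise convex combinations of those of the $w_n$. But it is not in $L^q(Q_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{doub}]
Take $\rho=1$ and centre $0$. Write $g(s)=\av w{Q_s}$ and $\ell(s)=\av w{Q_s^-}$. For $0<R\le\frac12$, $\tau>0$, and a.e.\ $t_1,t_2\in(-1,1)$ with $t_2-t_1\ge\tau$, we claim that
\begin{equation}\tag{A.1}\label{pers}
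\int_{B_{1/2}}w(t_1)\le C(R,\tau)\int_{B_R}w(t_2).
\end{equation}
Let $f=c(t)-|x|^2$, where $c$ is affine with $c(t_1)=\frac9{16}$ and $c(t_2)=R^2$. Let $\psi=e^{\lambda t}(f^+)^3$. On $[t_1,t_2]$,
\[
-\mathcal L\psi\ge e^{\lambda t}f^+\big(\lambda f^2-Cf+24\nu|x|^2\big).
\]
This is nonnegative for large $\lambda$, since $f+|x|^2\ge R^2$. So $\int w\psi\,dx$ is nondecreasing, which proves \eqref{pers}. In particular $\ell(1)\le C_0\ell(\frac12)$. By scaling, $\ell(1)\le C_0^n\ell(\theta)$ for $\theta=2^{-n}$.

Let $n\ge2$, and let $M(R)$ be the essential supremum of $\int_{B_R}w(t)$ over $-2\theta^2<t<\theta^2$. By \eqref{pers}, $M(\frac12)\le Cg(1)$, and $\int_{B_{1/2}}w(t)\le C_\theta\ell(\theta)$ for a.e.\ $t\in(-2\theta^2,-\theta^2)$. Testing the equation with a cutoff function in $x$ gives
\[
M(R)\le C_\theta\ell(\theta)+C\theta^2(R'-R)^{-2}M(R'),\qquad R<R'\le\tfrac12 .
\]
Iterating this $k$ times between $\frac14$ and $\frac12$, we get
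\[
g(\theta)\le C\theta^{-d}M(\tfrac14)\le C_{\theta,k}\,\ell(\theta)+C_k\theta^{2k-d}g(1).
\]
Fix $k$ with $2^{2k-d}>C_0$, and then $n$ so large that $C_k\theta^{2k-d}\le\vartheta:=\frac12C_0^{-n}$. We may assume $C_{\theta,k}\ge1$. With $K=2C_{\theta,k}$,
\[
g(\theta)-K\ell(\theta)\le\vartheta g(1)-\tfrac12K\ell(\theta)\le\vartheta\big(g(1)-K\ell(1)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{kato}]
The statement is local. Modify the coefficients outside a small ball so that, on $\R^{d+1}$, $\alpha$ is bounded, uniformly continuous and uniformly elliptic, and $\kappa$ is bounded with compact support. For large $\lambda$, the operator $\lambda+\mathcal L$ is an isomorphism from $\mathcal W=W^{1,2}_{p'}(\R^{d+1})$ onto $L^{p'}(\R^{d+1})$ (see \cite[Ch.~5]{Kr08}). So $\lambda+\mathcal L^*:L^p(\R^{d+1})\to\mathcal W^*$ is an isomorphism too.

Let $\chi$ be a cutoff function equal to $1$ on the ball, and put $\tilde z=e^{-\lambda t}\chi z$. Then $f=(\lambda+\mathcal L^*)\tilde z$ is nonpositive in the ball. Mollify $\alpha$, $\kappa$ and $f$. Then $f_n\to f$ in $\mathcal W^*$, and $\mathcal L_n\to\mathcal L$ in operator norm; for the drift this uses the Sobolev embedding for $\nabla\varphi$. Hence $z_n=(\lambda+\mathcal L_n^*)^{-1}f_n\to\tilde z$ in $L^p$. The functions $z_n$ are smooth, and $f_n\le0$ in any smaller ball for large $n$. Approximating $r^+$ by smooth convex functions gives $(\lambda+\mathcal L_n^*)z_n^+\le0$ there. Now let $n\to\infty$.
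\end{proof}

\end{document}
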